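\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{A Sharp Reeh-Schlieder Theorem for the Dirac Field on Stationary Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a stationary globally hyperbolic spacetime, a state of the Dirac field is
shown to be cyclic for every set of positive measure if the logarithmic
integral of its occupation numbers diverges. This covers ground and KMS
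states, and the condition is optimal. For quasifree ground and KMS states on
spatially compact spacetimes we determine the size of the approximating
operators up to a constant in the exponent, and we deduce that local modular
Hamiltonians are bounded by the energy. For subsets of a Cauchy surface,
positive measure does not imply cyclicity in any spacetime dimension $n\geq3$.
\end{abstract}

\section{Notations}

Scalar products are linear in the second argument. We write\\
$|E| \quad\ldots$ measure of a set $E$,\\
$\one_E \quad\ldots$ its characteristic function,\\
$C_0^\infty(V) \quad\ldots$ smooth compactly supported sections of a bundle $V$,\\
$\hat v(\lambda)=\int e^{it\lambda}v(t)\,dt \quad\ldots$ Fourier transform on $\rz$,\\
$(\pi,\Hi_\omega,\Omega) \quad\ldots$ GNS triple of the state $\omega$.\vspace{0.3cm}\\
Two sets are \emph{causally disjoint} if no causal curve joins them. The
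letters $c,C$ stand for positive constants which may change from line to line.

\section{Introduction}

Reeh and Schlieder \cite{RS} found that the Minkowski vacuum is cyclic for the
fields in any open region. Verch \cite{Verch} obtained this for the scalar
field on ultrastatic spacetimes. Strohmaier \cite{S99} proved it for ground
and KMS states of the massive Dirac field on static four dimensional
spacetimes, and then for a large class of linear fields on stationary
spacetimes \cite{S00}; see also \cite{BS}. On real analytic spacetimes it
holds for states with a one-sided analytic wavefront set \cite{SVW,SW}, and it
is suggested in \cite{SW} that quasi-analytic classes should work as well.
Existence results on general spacetimes are given in \cite{Sanders}.

These theorems concern open regions, and they give no bound on the
approximating operators. We sharpen the theorem of \cite{S99}, and its
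stationary version \cite{S00}, in three respects.

First, the open region can be replaced by any measurable set which is not a
null set. Second, the state need not be in equilibrium, invariant, quasifree
or analytic. If $n_\omega(\lambda)$ is the largest occupation number of a mode
of energy at least $\lambda$, it is enough that
$$
 \int_1^\infty \frac{\log n_\omega(\lambda)}{\lambda^2}\,d\lambda=-\infty
$$
(Theorem \ref{rsp}). On every stationary spacetime this is the exact threshold
(Theorem \ref{sharp}). Third, for ground and KMS states the theorem becomes
quantitative. If space is compact, a vector of energy at most $\Lambda$ can be
prepared up to an error $\epsilon$ by a local operator $A$ with
$\log\|A\|\leq C(1+\Lambda+\log\frac1\epsilon)$, and there is a matching lower
bound (Theorem \ref{cost}). It follows that the modular Hamiltonian of a
region is relatively bounded by the energy (Corollary \ref{modular}).

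The Dirac field can also be localized at a sharp time. The strongest statement
one could hope for is therefore cyclicity for all sets of positive measure in
a Cauchy surface. We disprove it on every stationary spacetime of dimension
$n\geq3$ (Theorem \ref{slice}).

The positive results rest on a uniqueness theorem of Beurling \cite{Beurling}
and on the propagation of smallness of Logunov and Malinnikova \cite{LM}. As
in \cite{S99}, complex time is used to reach an elliptic equation. The passage
from an interpolation inequality to an approximation rate is modelled on
control theory \cite{LR,BM}. The counterexample is inspired by the harmonic
gradients of Wolff \cite{Wolff}, Bourgain and Wolff \cite{BW}, and Aleksandrov
and Kargaev \cite{AK}, which vanish on a boundary set of positive measure and
correspond to the massless flat case. We use their idea of lowering
$\int|\phi|^p$ for small $p$, with a variational principle in place of their
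iteration.

\section{The free Dirac field on a manifold}

Throughout, $M$ is a smooth connected globally hyperbolic spin manifold of
dimension $n\geq2$, and $\Sigma$ is a smooth spacelike Cauchy surface. We
recall the construction of the field of mass $m\geq0$ in terms of Cauchy data
(see \cite{Dimock,BG}). Let $V=DM\oplus D^*M$ be the sum of the Dirac bundle
and its dual. We impose the Dirac equation on the first summand and the
adjoint equation on the second. The conserved current defines the Hilbert
space $\Hi=L^2(\Sigma,V)$, and each $\phi\in\Hi$ is the datum of a solution
$u_\phi\in L^2_{\rm loc}(M,V)$. Dirac conjugation exchanges the summands and
gives an antiunitary involution $\Gamma$ of $\Hi$ which acts pointwise. The
field algebra $\Fe$ is the unital $C^*$-algebra generated by elements $B(g)$,
linear in $g\in\Hi$, with
$$
 B(g)^*=B(\Gamma g),\qquad \{B(g_1),B(g_2)\}=\langle\Gamma g_1,g_2\rangle .
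$$

\begin{definition}
For a measurable set $E\subset M$ put
$$
 \Hi(E)=\{\phi\in\Hi;\ u_\phi=0\ \text{a.e. on }E\}^\perp ,
$$
and let $\Fe(E)$ be the unital $C^*$-algebra generated by the $B(g)$ with
$g\in\Hi(E)$. For measurable $X\subset\Sigma$ let $\Fe_\Sigma(X)$ be generated
by the $B(g)$ with $g\in L^2(X,V)$.
\end{definition}

Thus $\Fe(E)$ is generated by the field smeared with $L^2$ sections supported
in compact subsets of $E$. For open sets it is the usual local algebra, and
for null sets it is trivial. The spaces $\Hi(E)$ are $\Gamma$-invariant, and
those of causally disjoint sets are orthogonal.

Any state $\omega$ has a \emph{covariance} $S$, defined by
$\omega(B(g_1)^*B(g_2))=\langle g_1,Sg_2\rangle$. It satisfies $0\leq S\leq1$
and $\Gamma S\Gamma=1-S$. We put $\hh=\overline{\ran S}$. Each such $S$
belongs to exactly one quasifree state \cite{Araki}. The GNS space of that
state is the antisymmetric Fock space over $\hh$, with
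$$
 \pi(B(g))=a^*(S^{1/2}g)+a(S^{1/2}\Gamma g).
$$
In the next two lemmas $\Hi_0\subset\Hi$ is a closed $\Gamma$-invariant
subspace and $\Ra_0=\{\pi(B(g));\ g\in\Hi_0\}''$.

\begin{lem}\label{crit}
Let $\omega$ be any state. If $\ran S^{1/2}\cap\Hi_0^\perp=\{0\}$, then
$\Omega$ is cyclic for $\Ra_0$.
\end{lem}
\begin{proof}
By assumption $S^{1/2}\Hi_0$ is dense in $\hh$. Since
$\|\pi(B(g))\Omega\|=\|S^{1/2}g\|$, every vector $\pi(B(g))\Omega$ with
$g\in\Hi$ lies in $\overline{\Ra_0\Omega}$. If $A$ is a product of generators
of $\Ra_0$, the anticommutation relations give
$\pi(B(g))A=\pm A\pi(B(g))+A'$ with $A'\in\Ra_0$. Hence
$\overline{\Ra_0\Omega}$ is invariant under $\pi(\Fe)$.
\end{proof}

\begin{lem}\label{obst}
Let $\omega$ be quasifree. If $\Phi\in\hh$ and $r\in\Hi$ satisfy
$S^{1/2}\Phi+(1-S)^{1/2}r\perp\Hi_0$, then
$$
 |\langle\Phi,A\Omega\rangle|\leq\|A\|\,\|r\|\qquad\forall A\in\Ra_0 .
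$$
In particular the converse of Lemma \ref{crit} holds for quasifree states.
\end{lem}
\begin{proof}
Let $\Phi'$ be the projection of $\Gamma r$ to $\hh$, and put
$T_0=a(\Phi)+a^*(\Phi')$. For $g\in\Hi_0$ we have
$$
 \{T_0,\pi(B(g))\}=\langle S^{1/2}\Phi+(1-S)^{1/2}r,g\rangle=0 .
$$
If $\Theta$ is the parity operator of the Fock space, $T=\Theta T_0$ therefore
commutes with $\Ra_0$. As $T^*\Omega=\Phi$, we get
$\langle\Phi,A\Omega\rangle=\langle\Omega,AT\Omega\rangle$, and
$\|T\Omega\|\leq\|r\|$. The last assertion is the case $r=0$.
\end{proof}

\section{Stationary Spacetimes}

From now on $M$ carries a complete future directed timelike Killing field
$\xi$. Its flow identifies $M$ with $\rz\times\Sigma$, where $\xi=\partial_t$,
and $V$ with the pull-back of $V|_\Sigma$. Then
$$
 u_\phi(t,\cdot)=e^{-ith}\phi
$$
for a selfadjoint first order differential operator $h$ with
$\Gamma h=-h\Gamma$. Its principal symbol is
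\begin{equation}\label{symbol}
 \ell\,\alpha(k)+k(Y),\qquad \alpha(k)^*=\alpha(k),\quad\alpha(k)^2=|k|^2,
 \quad k\in T^*\Sigma .
\end{equation}
Here $\ell$ is the lapse function and $Y$ is, up to sign, the shift vector
field. Since $\xi$ is timelike we have $|Y|<\ell$, so $h$ is elliptic. The
time translations are $\tau_t(B(g))=B(e^{ith}g)$. For
$\chi\in L^2(-\delta,\delta)$ the definition of $\Hi(E)$ shows that
\begin{equation}\label{local}
 \hat\chi(h)g=\int\chi(t)e^{ith}g\,dt\ \in\
 \Hi\big([-\delta,\delta]\times\operatorname{supp}g\big).
\end{equation}

\begin{lem}\label{packet}
Let $v\in C_0^\infty(V|_\Sigma)$ and let $\varphi$ be a smooth real function
with $d\varphi\neq0$ on $\operatorname{supp}v$ and
$\alpha(d\varphi)v=|d\varphi|v$. Put $v_N=e^{iN\varphi}v$. There are
$0<\mu_1<\mu_2$ such that
$$
 \|v_N-\one_{[N\mu_1,N\mu_2]}(h)v_N\|\to0\qquad(N\to\infty).
$$
\end{lem}
\begin{proof}
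The function $\mu=\ell|d\varphi|+d\varphi(Y)$ is positive on
$\operatorname{supp}v$, and $(h/N)^jv_N=\mu^jv_N+O(1/N)$ for each $j$. So the
moments of the spectral measure of $h/N$ in $v_N$ converge to those of a
measure with compact support in $(0,\infty)$. This implies weak convergence.
\end{proof}

An invariant state is a \emph{ground state} if $\tau_t$ has a positive
generator in its GNS representation. Its covariance then commutes with $h$,
and equals $0$ where $h<0$ and $1$ where $h>0$. If $\ker h=\{0\}$, the ground
state is unique and quasifree. For each $\beta>0$ there is a unique \emph{KMS
state}. It is quasifree, with $S=(1+e^{-\beta h})^{-1}$. See \cite{Araki,BR}
for these facts.

\begin{definition}
For any state $\omega$ and $\lambda>0$ we put
$$
 n_\omega(\lambda)=\sup\big\{\omega(B(g)^*B(g));\
 g\in\ran\one_{(-\infty,-\lambda]}(h),\ \|g\|\leq1\big\}.
$$
We call $\omega$ quasi-analytic if
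$\int_1^\infty\lambda^{-2}\log n_\omega(\lambda)\,d\lambda=-\infty$.
\end{definition}

The operators $B(g)$ in this definition annihilate a particle or antiparticle
of energy at least $\lambda$. Ground states have $n_\omega=0$ and KMS states
have $n_\omega(\lambda)\leq e^{-\beta\lambda}$, so both are quasi-analytic.

\section{The Reeh-Schlieder property for sets of positive measure}

Given a state we write $\Ra(E)=\pi(\Fe(E))''$. Our main result is the
following.

\begin{theorem}\label{rsp}
Let $M$ be a connected stationary globally hyperbolic spin manifold of
dimension $n\geq2$, and let $\omega$ be a quasi-analytic state of the Dirac
field of mass $m\geq0$. Then $\Omega$ is cyclic for $\Ra(E)$ for every
measurable set $E\subset M$ of positive measure.
\end{theorem}

To state the converse, let $\nu:[0,\infty)\to[0,\frac12]$ be nonincreasing.
Let $\omega_\nu$ be the invariant quasifree state whose covariance is
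$\nu(|h|)$ where $h<0$, $\frac12$ on $\ker h$, and $1-\nu(h)$ where $h>0$.
Clearly $n_{\omega_\nu}\leq\nu$.

\begin{theorem}\label{sharp}
If $\int_1^\infty\lambda^{-2}\log\nu(\lambda)\,d\lambda>-\infty$, the GNS
vector of $\omega_\nu$ is not cyclic for $\Ra(E)$ for any $E$ which is
causally disjoint from a nonvoid open set.
\end{theorem}

So $\omega_\nu$ has the Reeh-Schlieder property exactly when the integral
diverges. It has it if $\nu(\lambda)=e^{-\lambda/\log\lambda}$ for large
$\lambda$, but not if $\nu(\lambda)=e^{-\lambda/\log^2\lambda}$.

We use two known results. The first is due to Beurling (\cite{Beurling}, see
\cite[VII.B]{Koosis}), the second to Logunov and Malinnikova \cite{LM}.

\begin{pro}\label{beurling}
Let $v\in L^2(\rz)$ and $T(\lambda)=\int_{-\infty}^{-\lambda}|\hat v|^2$. If
$\int_1^\infty\lambda^{-2}\log T(\lambda)\,d\lambda=-\infty$ and $v$ vanishes
on a set of positive measure, then $v=0$.
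\end{pro}

\begin{pro}\label{lm}
Let $G\subset\rz^d$ be a bounded domain and $\mathsf A$ a real symmetric
uniformly elliptic Lipschitz matrix on $G$. For compact $K\subset G$ and
$\delta>0$ there are $C$ and $\theta\in(0,1)$ such that
$$
 \sup_K|U|\leq C\,(\sup_X|U|)^\theta(\sup_G|U|)^{1-\theta}
$$
for all real solutions of $\operatorname{div}(\mathsf A\nabla U)=0$ and all
measurable $X\subset K$ with $|X|\geq\delta$.
\end{pro}

This is a statement about a scalar equation without lower order terms. We
transfer it to the Dirac equation in complex time by adding variables.

\begin{lem}\label{small}
Let $D\subset\cz$ be a domain, $K\subset D\times\Sigma$ compact and
$\delta>0$. There are $C$ and $\theta\in(0,1)$ with the following property. If
$u:D\to\Hi$ is holomorphic, $i\partial_zu=hu$ and $\|u(z)\|\leq1$, then $u$ is
smooth on $D\times\Sigma$ and
$$
 \sup_K|u|\leq C(\sup_X|u|)^\theta
$$
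for every measurable $X\subset K$ with $|X|\geq\delta$.
\end{lem}
\begin{proof}
Write $z=t-is$ and work in a relatively compact coordinate ball with
coordinates $y=(t,s,x)$. By (\ref{symbol}) the equation has principal part
$\partial_t+Y+\ell\alpha^j\partial_j$. Applying
$\partial_t+Y-\ell\alpha^j\partial_j$ and changing the sign gives a second
order equation with the scalar principal part
$\ell^2\Delta_\Sigma-(\partial_t+Y)^2$. We also have
$(\partial_t^2+\partial_s^2)u=0$. Since $|Y|<\ell$, adding a large multiple of
this equation yields
$$
 Pu+\sum_jB_j\partial_{y_j}u+B_0u=0 ,
$$
where $P$ is a real scalar second order operator with positive definite
coefficient matrix, and the $B_j$ are smooth matrices. In particular $u$ is
smooth, and it is locally bounded by constants independent of $u$.

Regard $u$ as $\rz^q$-valued and put $U(y,\eta)=\eta\cdot u(y)$ for
$\eta\in\rz^q$, $|\eta|<2$. As $U$ is linear in $\eta$,
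$$
 PU+\sum_j(B_j^T\eta)\cdot\nabla_\eta\partial_{y_j}U
 +(B_0^T\eta)\cdot\nabla_\eta U+C_1\Delta_\eta U=0
$$
for any constant $C_1$. For large $C_1$ this scalar equation is elliptic. It
has the form $\operatorname{div}(\mathsf a\nabla U)+\mathsf b\cdot\nabla U=0$
with $\mathsf a$ symmetric. Introduce one more variable $r$, on which $U$ does
not depend. Then
$$
 \operatorname{div}(\mathsf A\nabla U)=0,\qquad
 \mathsf A=\begin{pmatrix}\mathsf a&r\mathsf b\\ r\mathsf b^T&1\end{pmatrix},
$$
and $\mathsf A$ is uniformly positive definite for $|r|<2r_0$ if $r_0$ is
small. Note that $\sup_{|\eta|\leq1}|U|=|u|$. Proposition \ref{lm}, applied to
products with $\{|\eta|\leq1,\ |r|\leq r_0\}$, now proves the lemma for
compact subsets of a coordinate ball.

In general, cover $K$ by finitely many balls with connected union, each
relatively compact in a coordinate ball. One of them contains a fixed fraction
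of $X$. Start there, and pass from ball to ball using their overlaps as the
set $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rsp}]
Let $\phi=S^{1/2}\psi$ with $\|\psi\|\leq1$, and suppose $u_\phi=0$ a.e.\ on
$E$. By Lemma \ref{crit} it suffices to show $\phi=0$. We have
$\|\one_{(-\infty,-\lambda]}(h)\phi\|^2\leq n_\omega(\lambda)$.

Choose $\chi\neq0$ with $\hat\chi\in C_0^\infty(0,1)$. The section
$v(t,x)=\chi(t)u_\phi(t,x)$ is square integrable on $\rz\times\Sigma$, and its
Fourier transform in $t$ is $\hat v(\mu,\cdot)=\hat\chi(\mu-h)\phi$. Hence
$T_x(\lambda)=\int_{-\infty}^{-\lambda}|\hat v(\mu,x)|^2d\mu$ satisfies
$\int_\Sigma T_x(\lambda)\,dx\leq Cn_\omega(\lambda)$. We claim that
\begin{equation}\label{fibre}
 \int_1^\infty\lambda^{-2}\log T_x(\lambda)\,d\lambda=-\infty
 \qquad\text{for a.e. }x\in\Sigma .
\end{equation}
This is clear if $n_\omega$ has a zero. Otherwise
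$\int_1^\infty\lambda^{-2}T_x(\lambda)/n_\omega(\lambda)\,d\lambda$ is
integrable in $x$, hence finite a.e., and (\ref{fibre}) follows from
$\log T_x\leq\log n_\omega+T_x/n_\omega$.

Put $E_x=\{t;\ (t,x)\in E\}$. The set $\Sigma_1=\{x;\ |E_x|>0\}$ has positive
measure. By Proposition \ref{beurling} each component of $v(\cdot,x)$ vanishes
for a.e.\ $x\in\Sigma_1$. The zeros of $\chi$ are isolated, so
$\one_{\Sigma_1}e^{-ith}\phi=0$ for all $t$. Therefore
$\one_{\Sigma_1}F(h)\phi=0$ for every bounded Borel function $F$. In
particular the entire solution $e^{-izh}\one_{[-R,R]}(h)\phi$ vanishes a.e.\
on $\cz\times\Sigma_1$. By Lemma \ref{small} it is zero. Since $R$ is
arbitrary, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $E$ be causally disjoint from the open set $\Op$. After replacing $\Sigma$
by a translate we find $\delta>0$ and $g\in C_0^\infty(V|_\Sigma)$ with
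$hg\neq0$ and $[-2\delta,2\delta]\times\operatorname{supp}g\subset\Op$.

Since $\nu$ is monotone with convergent logarithmic integral, the classical
construction of Paley and Wiener (see \cite[IV.D]{Koosis}) gives a nonzero
$\chi\in L^2(-\delta,\delta)$ with $|\hat\chi(\lambda)|\leq\nu(|\lambda|)$.
The zeros of $\hat\chi$ are countable. By Fubini's theorem,
$\phi=\hat\chi(sh)g$ is therefore nonzero for some $s\in[1,2]$. By
(\ref{local}) it lies in $\Hi(\Op)\subset\Hi(E)^\perp$. On the other hand
$|\hat\chi(s\lambda)|\leq\nu(|\lambda|)$ and $S\geq\nu(|h|)$, so that
$\phi\in\ran S$. Lemma \ref{obst} shows that $\Omega$ is not cyclic.
\end{proof}

\section{The rate of approximation for ground and KMS states}

In this section $\omega$ is a KMS state or a quasifree ground state. Let
$H_\omega$ be the second quantization of $|h|$ on the Fock space over $\hh$.
For a ground state this is the Hamiltonian. For a KMS state it is the total
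energy of particles and holes, both counted positively.

\begin{definition}
For $\Psi\in\Hi_\omega$ and $0<\epsilon<1$ let
$$
 c_E(\Psi,\epsilon)=\inf\{\|A\|;\ A\in\Ra(E),\ \|A\Omega-\Psi\|\leq\epsilon\}.
$$
For $\Lambda\geq0$ let $c_E(\Lambda,\epsilon)$ be the supremum of
$c_E(\Psi,\epsilon)$ over the unit vectors
$\Psi\in\ran\one_{[0,\Lambda]}(H_\omega)$.
\end{definition}

\begin{theorem}\label{cost}
Let $E\subset M$ have positive measure.
\begin{enumerate}
\item For each $\Psi$ in a dense subspace of $\Hi_\omega$ there are $C,\kappa$
with $c_E(\Psi,\epsilon)\leq C\epsilon^{-\kappa}$.
\item If $\Sigma$ is compact, there is a $C$ such that for all
$\Lambda,\epsilon$
$$
 \log c_E(\Lambda,\epsilon)\leq C\big(1+\Lambda+\log\tfrac1\epsilon\big).
$$
\item If $\Sigma$ is compact and $E$ is causally disjoint from a nonvoid open
set $\Op$, there is a $c>0$ such that for large $\Lambda$ and small $\epsilon$
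$$
 \log c_E(\Lambda,\epsilon)\geq c\big(\Lambda+\log\tfrac1\epsilon\big).
$$
\end{enumerate}
\end{theorem}

The bound in part 2 is uniform in the number of particles. Some assumption on
$\Sigma$ is needed for it. For the Minkowski vacuum and bounded $E$, phase
space compactness \cite{HS} forces $c_E(\Lambda,\epsilon)=\infty$ when
$\Lambda>m$.

Put $b=\beta/2$ for a KMS state and $b=1$ for a ground state, and let
$w(\lambda)=\min(1,e^{b\lambda})$. Then
\begin{equation}\label{weight}
 S^{1/2}=Qw(h),\qquad (1-S)^{1/2}\leq w(-h),
\end{equation}
where $Q$ is a positive contraction which commutes with $h$ and has dense
range in $\hh$. If $\Sigma$ is compact, $\ker h$ is finite dimensional and $Q$
is bounded below on $\hh$.

\begin{lem}\label{onep}
Let $|E|>0$ and let $K\subset\Sigma$ be compact. There are $C,\kappa>0$ such
that for all $g\in L^2(K,V)$ and $0<\eta\leq1$ there is an $f\in\Hi(E)$ with
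$$
 \|w(h)f-e^{-b|h|/2}g\|\leq\eta\|g\|,\qquad\|f\|\leq C\eta^{-\kappa}\|g\| .
$$
\end{lem}
\begin{proof}
Shrinking $E$, we may assume that $E\subset[-T,T]\times\Sigma_1$, where
$\Sigma_1$ is relatively compact of positive measure and $|E_x|\geq\delta>0$
on $\Sigma_1$. We first show that, for some $\theta\in(0,1)$,
\begin{equation}\label{holder}
 \|\one_Ke^{-b|h|/2}\psi\|\leq
 C\|u_{w(h)\psi}\|_{L^2(E)}^\theta\|\psi\|^{1-\theta}\qquad\forall\psi\in\Hi .
\end{equation}
By density and homogeneity let $\psi$ be a unit vector with bounded spectrum.
Then $u(z)=e^{-izh}w(h)\psi$ is entire. On the closure of the strip
$D=\{-b<\operatorname{Im}z<0\}$ we have $\|u(z)\|\leq1$, and each $u(\cdot,x)$
is bounded there by elliptic regularity. Put $\gamma=\|u\|_{L^2(E)}$. We may
assume that $\gamma$ is small.

Let $\varpi_z$ be the harmonic measure of $D$ at $z$, and let $D_0\subset D$
be a closed disc around $z_0=-ib/2$. The measures $\varpi_z$ with $z\in D_0$
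are uniformly comparable to each other, and on $[-T,T]$ to Lebesgue measure.
By Chebyshev's inequality there is a set $\Sigma_2\subset\Sigma_1$ with
$|\Sigma_2|\geq|\Sigma_1|/2$ on which
$$
 \int_{E_x}|u(t,x)|^2dt\leq C\gamma^2,\qquad
 \int_{\partial D}|u(\cdot,x)|^2d\varpi_{z_0}\leq C .
$$
For $x\in\Sigma_2$ we then have $|u(t,x)|\leq C\gamma$ on at least half of
$E_x$. Since $\log|u(\cdot,x)|$ is subharmonic,
$$
 \log|u(z,x)|\leq\int_{\partial D}\log|u(\cdot,x)|\,d\varpi_z
 \leq C+c\log\gamma\qquad\text{on }D_0\times\Sigma_2 .
$$
Lemma \ref{small} gives $\sup_K|u(z_0,\cdot)|\leq C\gamma^\theta$. This is
(\ref{holder}), because $u(z_0)=e^{-b|h|/2}\psi$.

Now let $\|g\|=1$ and $\kappa=(1-\theta)/\theta$. Define the bounded operator
$J:L^2(E,V)\to\Hi(E)$ by $Jk=\int e^{ith}k(t,\cdot)\,dt$, so that
$J^*\phi=u_\phi|_E$. By (\ref{holder}) and Young's inequality,
$$
 |\langle\psi,e^{-b|h|/2}g\rangle|\leq
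 \eta\|\psi\|+C\eta^{-\kappa}\|J^*w(h)\psi\|\qquad\forall\psi\in\Hi .
$$
The right hand side is the support function of the weakly compact convex set
$\{r+w(h)Jk;\ \|r\|\leq\eta,\ \|k\|\leq C\eta^{-\kappa}\}$. Hence this set
contains $e^{-b|h|/2}g$, and we take $f=Jk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}]
For $f_1,\dots,f_k\in\Hi(E)$ let $W(f_1,\dots,f_k)$ be the normal ordered
product of the $\pi(B(f_i))$. It belongs to $\Ra(E)$ by Wick's theorem. It is
a sum of $2^k$ products of creation and annihilation operators, and so
\begin{equation}\label{wick}
\begin{gathered}
 \|W(f_1,\dots,f_k)\|\leq2^k\prod_i\|f_i\|,\\
 W(f_1,\dots,f_k)\Omega=a^*(S^{1/2}f_1)\cdots a^*(S^{1/2}f_k)\Omega .
\end{gathered}
\end{equation}

\emph{Part 1.} The vectors $e=Qe^{-b|h|/2}g$ with compactly supported $g$ are
dense in $\hh$. By Lemma \ref{onep} each of them is within $\eta$ of some
$S^{1/2}f$, where $f\in\Hi(E)$ has norm polynomially bounded in $1/\eta$. By
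(\ref{wick}) the claim holds on the span of the corresponding vectors
$a^*(e_1)\cdots a^*(e_k)\Omega$.

\emph{Part 2.} Choose an orthonormal basis of $\hh$ of eigenvectors of $h$.
Consider a vector $\Psi_0=a^*(e_1)\cdots a^*(e_k)\Omega$ of the associated
Fock basis, with eigenvalues satisfying $\sum|\lambda_i|\leq\Lambda$. Since
the spectrum is discrete, $k\leq C(1+\Lambda)$.

Lemma \ref{onep}, with $K=\Sigma$ and $g=e^{b|\lambda_i|/2}Q^{-1}e_i$,
approximates $e_i$ within $e^{-j}$ for $j=0,1,\dots$. Taking successive
differences we obtain $f_{ij}\in\Hi(E)$ with
$$
 e_i=\sum_{j\geq0}S^{1/2}f_{ij},\qquad\|S^{1/2}f_{ij}\|\leq4e^{-j},\qquad
 \|f_{ij}\|\leq e^{C(1+|\lambda_i|+j)} .
$$
We truncate the product of these series by total degree:
$$
 A_0=\sum_{j_1+\dots+j_k\leq L}W(f_{1j_1},\dots,f_{kj_k}).
$$
There are at most $2^{k+L}$ terms, so $\|A_0\|\leq e^{C(1+\Lambda+L)}$.
Moreover
$$
 \|A_0\Omega-\Psi_0\|\leq4^k\sum_{j_1+\dots+j_k>L}e^{-(j_1+\dots+j_k)}
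 \leq11^ke^{-L/2}.
$$
The number of basis vectors of energy at most $\Lambda$ is bounded by
$e^\Lambda\operatorname{tr}e^{-H_\omega}
\leq e^\Lambda\exp(\operatorname{tr}e^{-|h|})$, and the last trace is finite
by ellipticity. Expanding $\Psi$ in this basis and taking for $L$ a
sufficiently large multiple of $1+\Lambda+\log\frac1\epsilon$ proves part 2.

\emph{Part 3.} As $c_E(\Lambda,\epsilon)$ is monotone in both arguments, it
suffices to treat the two terms separately.

We begin with $\epsilon$. Fix a unit eigenvector $e$ of $h$ with positive
eigenvalue. Then $\Gamma S^{1/2}e$ is also an eigenvector. Apply Lemma
\ref{onep} to $\Op$ and to a multiple of this vector, and conjugate by
$\Gamma$. This gives $f\in\Hi(\Op)$ with $\|f\|\leq C\eta^{-\kappa}$ such that
$d=f-S^{1/2}e$ satisfies $\|w(-h)d\|\leq\eta$. Put
$$
 \Phi=e+S^{1/2}d,\qquad r=(1-S)^{1/2}d .
$$
Then $S^{1/2}\Phi+(1-S)^{1/2}r=f\perp\Hi(E)$. Also $\|r\|\leq\eta$ by
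(\ref{weight}), $\|\Phi\|\leq C\eta^{-\kappa}$, and
$|\langle\Phi,e\rangle-1|\leq C\eta$. If $A\in\Ra(E)$ and
$\|A\Omega-e\|\leq\epsilon$, Lemma \ref{obst} gives
$$
 1-C\eta\leq\eta\|A\|+C\epsilon\eta^{-\kappa}.
$$
With $\eta=\epsilon^{1/(2\kappa)}$ we get
$\|A\|\geq\frac12\epsilon^{-1/(2\kappa)}$ for small $\epsilon$.

We turn to $\Lambda$. Replacing $\Sigma$ by a translate, take unit vectors
$v_N$ as in Lemma \ref{packet} with
$[-\delta,\delta]\times\operatorname{supp}v\subset\Op$. Let $F_N$ be the
convolution of $\one_{[N\mu_1/2,\,2N\mu_2]}$ with the probability density
proportional to
$$
 \left(\frac{\sin(\delta\lambda/2N)}{\delta\lambda/2N}\right)^{2N}.
$$
This density has mass $O(e^{-cN})$ outside $|\lambda|\leq N\mu_1/4$. Thus
$0\leq F_N\leq1$, $F_N=1-O(e^{-cN})$ on $[N\mu_1,N\mu_2]$, and
$F_N=O(e^{-cN})$ on $(-\infty,N\mu_1/4]$. The Fourier transform of $F_N$ is
supported in $[-\delta,\delta]$, so $f=F_N(h)v_N$ lies in $\Hi(\Op)$ by
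(\ref{local}).

Put $\Phi=S^{1/2}f$ and $r=(1-S)^{1/2}f$. By (\ref{weight}),
$\|r\|\leq Ce^{-cN}$. Let $\Psi$ be the normalization of
$\one_{[N\mu_1,N\mu_2]}(h)v_N$. It is a one particle vector of energy at most
$N\mu_2$, and $\|\Phi-\Psi\|\to0$. If $A\in\Ra(E)$ and
$\|A\Omega-\Psi\|\leq\frac12$, then $|\langle\Phi,A\Omega\rangle|\geq\frac14$
for large $N$. Lemma \ref{obst} gives $\|A\|\geq ce^{cN}$, and we take
$N=\lfloor\Lambda/\mu_2\rfloor$.
\end{proof}

\begin{cor}\label{modular}
Let $\Sigma$ be compact, and let $E$ be a set of positive measure which is
causally disjoint from a nonvoid open set $\Op$. Then $\Omega$ is cyclic and
separating for $\Ra(E)$, and the modular operator $\Delta$ satisfies
$$
 \|(\log\Delta)\Psi\|\leq C\|(1+H_\omega)\Psi\|
$$
for all $\Psi$ in the domain of $H_\omega$.
\end{cor}
\begin{proof}
Let $Z$ be $1$ on even and $i$ on odd vectors. It fixes $\Omega$ and commutes
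with $H_\omega$, and $Z\Ra(\Op)Z^*\subset\Ra(E)'$. So $\Omega$ is cyclic for
both $\Ra(E)$ and $\Ra(E)'$, and part 2 of Theorem \ref{cost} holds for both
algebras. We have $\|\Delta^{1/2}A\Omega\|\leq\|A\|$ on $\Ra(E)$ and
$\|\Delta^{-1/2}A\Omega\|\leq\|A\|$ on $\Ra(E)'$. Hence, for all $\epsilon$,
$$
 \|\one_{[R,\infty)}(|\log\Delta|)\,\one_{[0,\Lambda]}(H_\omega)\|
 \leq2\epsilon+2e^{-R/2}e^{C(1+\Lambda+\log\frac1\epsilon)} .
$$
Take $\epsilon=e^{-R/(4C)}$. The right hand side is then at most $4e^{-cR}$
for $R\geq8C(1+\Lambda)$. Let $P_j$ and $P_j'$ be the spectral projections of
$1+H_\omega$ and $1+|\log\Delta|$ for $[2^j,2^{j+1})$. It follows that
$2^{k-j}\|P_k'P_j\|\leq C2^{-|k-j|}$ for all $j,k\geq0$, and Schur's test
completes the proof.
\end{proof}

A related bound in Minkowski space, for localized states, is due to Longo
\cite{Longo}.

\section{Subsets of a Cauchy surface}

If $X\subset\Sigma$ has an interior point, $\Fe_\Sigma(X)$ contains the
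algebra of an open region, and Theorem \ref{rsp} applies. If $X$ only has
positive measure, the theorem still applies to $(-\delta,\delta)\times X$ for
every $\delta>0$. We now show that one cannot take $\delta=0$.

\begin{theorem}\label{slice}
Let $n\geq3$, let $K\subset\Sigma$ be compact and $0<\epsilon<|K|$. There is a
compact $X\subset K$ with $|K\setminus X|<\epsilon$ such that, for every
ground or KMS state, $\Omega$ is not cyclic for $\pi(\Fe_\Sigma(X))''$.
\end{theorem}

The restriction on $n$ is necessary. For the massless field on two dimensional
Minkowski space the data of positive energy belong to Hardy spaces. By the
theorem of F.~and M.~Riesz and Lemma \ref{crit}, the vacuum is then cyclic for
every set of positive measure in $\{t=0\}$.

Put $P_+=\one_{(0,\infty)}(h)$. Theorem \ref{slice} will follow from the fact
that data of positive energy can be prescribed off a small set.

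\begin{pro}\label{correct}
Let $n\geq3$, $K\subset\Sigma$ compact, $g\in\Hi$ and $\epsilon>0$. There is a
$\phi\in\ran P_+$ which equals $g$ on $K$ outside a set of measure less than
$\epsilon$.
\end{pro}

Cover $K$ by finitely many compact sets, each contained in a chart. On such a
patch put
$$
 \varphi_1=x^1,\quad\varphi_2=x^2,\quad\varphi_3=-x^1-x^2,\qquad
 k_j=d\varphi_j/|d\varphi_j| .
$$
For angles with $\theta_1+\theta_2+\theta_3=0$ and for $0<t\leq\frac16$ define
$$
 \sigma_0=\sum_j\cos\theta_j,\qquad\sigma=\sum_jk_j\sin\theta_j,\qquad
 \rho(x,\theta)=\big|1+t(\sigma_0+i|\sigma|)\big| .
$$
We denote the mean over $(\theta_1,\theta_2)\in[0,2\pi]^2$ by $\mathsf M$.

\begin{lem}\label{triangle}
There are $t\in(0,\frac16]$, $p\in(0,1)$ and $c_0>0$ such that
$\mathsf M\rho^p\leq1-c_0$ at all points of all patches.
\end{lem}
\begin{proof}
The covectors $d\varphi_j$ are the sides of a nondegenerate triangle. If
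$\vartheta_1,\vartheta_2,\vartheta_3$ are its angles, then
$\sum_{i<j}\langle k_i,k_j\rangle=-\sum\cos\vartheta_j$. Any two of the
$\theta_j$ are independent and uniformly distributed, and
$$
 \mathsf M(\cos\theta_1\cos\theta_2\cos\theta_3)=\tfrac14,\qquad
 \mathsf M(\cos\theta_1\sin\theta_2\sin\theta_3)=-\tfrac14 .
$$
Hence $\mathsf M\sigma_0=0$, $\mathsf M\sigma_0^2=\mathsf M|\sigma|^2$,
$\mathsf M\sigma_0^3=\frac32$ and
$\mathsf M(\sigma_0|\sigma|^2)=\frac12\sum\cos\vartheta_j$. Expanding the
logarithm we find
\begin{align*}
 \mathsf M\log\rho
 &=t^3\,\mathsf M\big(\tfrac13\sigma_0^3-\sigma_0|\sigma|^2\big)+O(t^4)
 =\tfrac12t^3\Big(1-\sum_j\cos\vartheta_j\Big)+O(t^4)\\
 &=-2t^3\prod_j\sin\frac{\vartheta_j}2+O(t^4).
\end{align*}
For a small fixed $t$ this is negative, uniformly on the patches. Now use
$\mathsf M\rho^p=1+p\,\mathsf M\log\rho+O(p^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{correct}]
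We use Stegall's variational principle \cite{Stegall}: a lower semicontinuous
function which is bounded below on a closed ball of a Hilbert space attains
its minimum there after adding a suitable real linear functional of
arbitrarily small norm. For $\delta>0$ consider
$$
 I(\phi)=\int_K|\phi-g|^p\,dx+\delta\|\phi\|^2 .
$$
It is uniformly continuous on bounded subsets of $\Hi$, and $I(0)$ does not
depend on $\delta$. Choose $R$ with $\delta R^2>I(0)+1$. There is a functional
$L$ with $\|L\|\leq1/R$ such that $I+L$ attains its minimum on the ball of
radius $R$ in $\ran P_+$, say at $\phi$. Then $I(\phi)\leq I(0)+1$, and in
particular $\|\phi\|<R$.

Let $X\subset K$ be a measurable subset of a patch, so small that
$v=\one_X(\phi-g)$ has norm at most $R-\|\phi\|$. Put
\begin{align*}
 v_N&=t\sum_j\big(\cos N\varphi_j+i\alpha(k_j)\sin N\varphi_j\big)v\\
 &=t\sum_j\sum_\pm e^{\pm iN\varphi_j}\,\tfrac12\big(1\pm\alpha(k_j)\big)v .
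\end{align*}
Then $\|v_N\|\leq\|v\|$ and $v_N\to0$ weakly. Approximating $v$ by smooth
sections and applying Lemma \ref{packet} to the six summands shows that
$\|v_N-P_+v_N\|\to0$. Since $\alpha(\sigma)$ is hermitian with square
$|\sigma|^2$, we have pointwise
$$
 |v+v_N|=\rho\big(x,N\varphi(x)\big)\,|v| .
$$
By the Riemann-Lebesgue lemma, $\int_X|v+v_N|^p$ tends to
$\int_X|v|^p\,\mathsf M\rho^p$. The minimality of $\phi$ and Lemma
\ref{triangle} now give
$$
 0\leq\limsup_{N\to\infty}\big[(I+L)(\phi+P_+v_N)-(I+L)(\phi)\big]
 \leq\int_X\big(\delta|v|^2-c_0|v|^p\big)\,dx .
$$
As $X$ was an arbitrary small set, $c_0|\phi-g|^p\leq\delta|\phi-g|^2$ a.e.\
on $K$. So at almost every point of $K$ either $\phi=g$ or
$|\phi-g|^{2-p}\geq c_0/\delta$. Therefore
$$
 |\{x\in K;\ \phi(x)\neq g(x)\}|\leq(\delta/c_0)^{p/(2-p)}\,(I(0)+1),
$$
which is less than $\epsilon$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
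Let $g$ be nonzero exactly on a subset of $K$ of measure $\epsilon/2$, and
apply Proposition \ref{correct} with $\epsilon/3$. We obtain a nonzero
$\phi\in\ran P_+$ which vanishes on a compact $X\subset K$ with
$|K\setminus X|<\epsilon$.

For a KMS state $\ran P_+\subset\ran S^{1/2}$, so Lemma \ref{obst} applies.
For a ground state $\pi(B(\phi))^*$ annihilates $\Omega$ and anticommutes with
the generators of $\pi(\Fe_\Sigma(X))$. Thus $\pi(B(\phi))\Omega$, which has
norm $\|\phi\|$, is orthogonal to $\pi(\Fe_\Sigma(X))\Omega$.
\end{proof}

\section{Conclusions and Outlook}

For the Dirac field on a stationary spacetime, cyclicity needs only positive
spacetime volume of the region and a quasi-analytic bound on the two-point
function. The proofs use the selfadjointness and the principal symbol of $h$,
the involution $\Gamma$, and causal propagation. They therefore apply
unchanged in the presence of smooth stationary gauge fields.

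We have not determined the best constants in Theorem \ref{cost}, or their
dependence on $E$. We also do not know which null sets of times $T\subset\rz$,
if any, have the property that the sharp time fields on $T\times X$ act
cyclically for every $X\subset\Sigma$ of positive measure. By Theorem
\ref{slice} a single time is not enough when $n\geq3$.

\end{document}
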